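\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Coloring normed spaces with fewer than $3^n$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic number of a normed space is the least number of colors needed to color its points so that points at distance one get different colors. We show that there is an absolute constant $c>0$ such that, for large $n$, every norm on $\R^n$ that is invariant under permutations of the coordinates has chromatic number at most $(3-c)^n$. This covers all the spaces $\ell_p^n$, uniformly in $p$, and improves a bound of $(4+o(1))^n$ obtained by Kupavskii in 2011. For $\ell_1^n$ we prove the explicit bound $(8/e+o(1))^n$. We also obtain bases below $3$ for uniformly convex and for uniformly smooth norms, with no symmetry assumption.
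\end{abstract}

\section{Introduction}

Let $X=(\R^n,\|\cdot\|)$ be a normed space. Its \emph{chromatic number} $\chi(X)$ is the smallest number of colors in a coloring of $X$ with no monochromatic pair of points at distance one. Determining this number for the Euclidean plane is the Hadwiger--Nelson problem. In high dimensions, the classical estimate is the bound $\chi(\ell_2^n)\le(3+o(1))^n$, proved by Larman and Rogers~\cite{LR} in 1972. We take their base as a benchmark for other norms.

\begin{question}\label{q:main}
For which $n$-dimensional normed spaces $X$ is $\chi(X)$ exponentially smaller than $3^n$?
\end{question}

For the Euclidean norm itself, an exponential improvement was found only this year, when Hoffman~\cite{Hof} and Davies~\cite{Dav2} lowered the base to $3\sqrt3/2$. Davies~\cite{Dav1} also proved that $\chi(\ell_2^n)\ge(2+o(1))^n$. Much less is known for other norms. F\"uredi and Kang~\cite{FK} showed that $\chi(X)\le(5+o(1))^n$ for every $X$, and Kupavskii~\cite{Kup} reduced this to $(4+o(1))^n$. For $\ell_p^n$ with $p>2$, he obtained a base which is smaller than $4$ and tends to $2$ as $p\to\infty$, in line with the easy fact that $\chi(\ell_\infty^n)=2^n$. To our knowledge, $4$ has remained the best published base for $1\le p<2$.

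Some norms need far fewer colors. Alon, Buci\'c and Davies~\cite{ABD} showed that a typical norm, in the sense of Baire category, has chromatic number at most $2n$. The familiar norms do not behave in this way. Call a norm on $\R^n$ \emph{permutation-invariant} if it is unchanged by every permutation of the coordinates. Examples include the $\ell_p$, Orlicz and Lorentz norms. As noted in~\cite{ABD}, the results of Frankl and Wilson~\cite{FW} imply that every such norm needs exponentially many colors. Our main result answers Question~\ref{q:main} for this entire class.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $n_0$ such that $\chi(X)\le(3-c)^n$ whenever $n\ge n_0$ and $X$ is $\R^n$ with a permutation-invariant norm.
\end{theorem}

In particular, $\chi(\ell_p^n)\le(3-c)^n$ for all $1\le p\le\infty$ and $n\ge n_0$. The proof uses compactness and gives no numerical value for $c$. For a specific norm, the same construction can be made explicit, and we carry this out for the Manhattan metric.

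\begin{theorem}\label{thm:l1}
$\chi(\ell_1^n)\le(8/e+o(1))^n$, where $8/e=2.943\ldots$.
\end{theorem}

Each color class in our colorings is made by placing balls at random and deleting points that lie too close to another ball. Conlon and Fox~\cite{CF} constructed sets without unit distances by choosing cells at random and discarding the cells that conflict. Trimming random balls, instead of discarding them, is the idea behind the Euclidean bound in~\cite{Dav2,Hof}, where the cuts are parallel to perpendicular bisectors. Our task is to find a good way to trim for other norms. We show that two balls cannot meet in a conflict that looks statistically typical from both sides, unless the unit ball resembles a cube. It therefore suffices to delete the atypical side of each conflict. In the remaining case we place the centers on a lattice, in the spirit of the superball packings of Rush and Sloane~\cite{RS}.

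Throughout, $n\ge2$, $K$ is the closed unit ball of $X$, $|\cdot|$ applied to a set is Lebesgue measure, and logarithms are natural. For a set $D$ of pairs, we write $D_u=\{z:(u,z)\in D\}$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:l1}}

By scaling, we may forbid any positive distance in place of one. We will use balls of radius slightly less than $1$ and forbid a distance slightly less than $2$. The first lemma reduces the problem to constructing one color class. It is a standard random covering argument, going back to Rogers~\cite{Rog} and used for the same purpose in~\cite{Dav2,Pro}.

\begin{lemma}\label{lem:cover}
Let $A\subset X$ be a random Borel set that contains each point with probability at least $\alpha>0$ and determines no distance in $(2-2/n,2]$. Then $\chi(X)=O(\alpha^{-1}n\log n)$.
\end{lemma}

\begin{proof}
Use the coordinates given by an Auerbach basis, so that $\max_i|x_i|\le\|x\|\le\sum_i|x_i|$. Choose $t$ uniformly from $[0,3n+3)^n$, independently of $A$, and put
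\[
A'=t+\big(A\cap[0,3n)^n\big)+(3n+3)\Z^n .
\]
This periodic set also determines no distance in $(2-2/n,2]$. It contains each point with probability at least $\alpha(1+1/n)^{-n}\ge\alpha/e$.

Modulo the period, the grid $(3n^2)^{-1}\Z^n$ has $M=(9n^2(n+1))^n$ points. By the union bound, $\lfloor e\alpha^{-1}\log M\rfloor+1$ independent copies of $A'$ cover the grid with positive probability. Every point of $X$ is within $1/(3n)$ of the grid, so the corresponding sets $A'+\frac1{3n}K$ then cover $X$. None of them contains two points at distance $2-1/n$.
\end{proof}

In the next lemma, $\Gamma$ is the set of possible differences between centers. It is either $\R^n$ or a lattice of full rank. In the first case $\lambda$ denotes Lebesgue measure, and in the second it denotes counting measure on $\Gamma$ multiplied by the covolume of $\Gamma$. The condition $(u,z)\in D$ will mean that the point at position $u$ in a ball is deleted if there is another center at relative position $z$.

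\begin{lemma}\label{lem:delete}
Let $C\subset(1-1/n)K$ and $D\subset C\times\R^n$ be Borel sets with $C=-C$, $D=-D$ and $|C|>0$. Suppose that
\[
u,u'\in C,\quad z\in\Gamma,\quad \|z-u-u'\|\le2
\qquad\Longrightarrow\qquad (u,z)\in D\ \text{ or }\ (u',z)\in D .
\]
If $W>0$ and $\lambda(D_u)\le W$ for all $u\in C$, then $\chi(X)=O(n\log n)\cdot W/|C|$.
\end{lemma}

\begin{proof}
Take a Poisson process of centers with intensity $\lambda/W$. If $\Gamma$ is a lattice, translate the process by an independent uniform point of a fundamental domain, and regard coinciding centers as distinct. A center $p$ \emph{keeps} the point $p+u$, where $u\in C$, if no other center $q$ satisfies $(u,q-p)\in D$. Let $A$ be the set of points that are kept by some center.

Two points kept by the same center are at distance at most $2-2/n$. Suppose that $p+u$ and $q-u'$ are kept by distinct centers $p$ and $q$, and let $z=q-p$. Then $(u,z)\notin D$ and $(-u',-z)\notin D$. Since $D=-D$, the hypothesis shows that their distance $\|z-u-u'\|$ is greater than $2$. In particular, no point is kept by two centers.

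The probability that $x\in A$ is therefore the expected number of centers that keep $x$. By the Mecke formula~\cite[Theorem 4.1]{LP}, this equals
\[
\frac1W\int_C e^{-\lambda(D_u)/W}\,du\ \ge\ \frac{|C|}{eW},
\]
where in the lattice case we have also averaged over the translation. Now apply Lemma~\ref{lem:cover}.
\end{proof}

This is already enough to deal with $\ell_1^n$.

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Scale the norm so that $K=\{x:\sum|x_i|\le n\}$, and take $\Gamma=\R^n$. Let $C$ be the set of $u\in(1-1/n)K$ with $\sum\log\cosh(u_i/2)\le(\log2-\frac12)n$, and let
\[
D=\Big\{(u,z)\in C\times\R^n:\ \sum_i\big(|z_i|-2u_i\sgn z_i\big)\le2n\Big\}.
\]
If $\|z-u-u'\|\le2$, then $\sum(|z_i|-(u_i+u_i')\sgn z_i)\le2n$, so one of $(u,z)$ and $(u',z)$ is in $D$. For $u\in C$,
\[
|D_u|\le e^{n/2}\prod_i\int_\R e^{-(|y|-2u_i\sgn y)/4}\,dy
=e^{n/2}\prod_i8\cosh(u_i/2)\le16^n .
\]

To estimate $|C|$, note that the identity $\log\cosh(y/2)=y/2-\log2+\log(1+e^{-y})$ gives
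\[
\int_0^\infty e^{-y}\log\cosh(y/2)\,dy=\log2-\tfrac12 .
\]
Fix $b\in(0,1)$ and let $u$ have independent coordinates with density $e^{-|y|/b}/(2b)$. By the law of large numbers, with probability $1-o(1)$ we have $u\in C$ and $\sum|u_i|\ge b^2n$. The joint density is at most $(2be^b)^{-n}$ at such points, so $|C|\ge(1-o(1))(2be^b)^n$. As $b$ was arbitrary, $|C|\ge(2e-o(1))^n$. The result follows from Lemma~\ref{lem:delete}.
\end{proof}

For a general norm, it is convenient to change variables. If $z=u+u'+2w$ with $u,u',w\in K$, then
\begin{equation}\label{eq:s}
z=u+3s=u'+3s',\qquad\text{where}\quad s=\frac{u'+2w}3\in K,\quad s'=\frac{u+2w}3\in K .
\end{equation}
The pairs $(u,s)$ and $(u',s')$ describe the same conflict as seen from its two sides. We call a Borel set $B=-B\subset K\times K$ \emph{blocking} if, for all $u,u',w\in K$, it contains at least one of $(u,s)$ and $(u',s')$.

\begin{lemma}\label{lem:block}
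If $\beta>0$ and there is a blocking set $B$ with $|B|\le\beta|K|^2$, then $\chi(X)=O(n\log n)\cdot3^n\beta$.
\end{lemma}

\begin{proof}
Let $C$ be the set of $u\in(1-1/n)K$ with $|B_u|\le8\beta|K|$. Since $(1-1/n)^n\ge1/4$, Markov's inequality gives $|C|\ge|K|/8$. Apply Lemma~\ref{lem:delete} with $\Gamma=\R^n$, $D=\{(u,u+3s):u\in C,\ (u,s)\in B\}$ and $W=8\beta3^n|K|$.
\end{proof}

The trivial blocking set $K\times K$ gives base $3$, so we will look for one that is exponentially smaller. For the rest of this section, the norm is permutation-invariant. Given $x\in\R^n$, write $x_{(1)}\le\dots\le x_{(n)}$ for its coordinates in increasing order and $g_i(x)=x_{(i+1)}-x_{(i)}$, $1\le i\le n-1$, for its \emph{gaps}. The next lemma says that, as far as volume is concerned, $K$ is described by a single linear inequality in the gaps. We find this inequality by maximizing a product, as in Lozanovskii's factorization theorem~\cite{Loz}.

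\begin{lemma}\label{lem:gaps}
After an invertible linear change of variables that commutes with permutations, there is a concave sequence $a_0,\dots,a_n$ with $a_0=a_n=0$, $a_i=a_{n-i}$ and $\max_ia_i=1$ such that every $x\in K$ satisfies
\begin{equation}\label{eq:gaps}
\sum_{i=1}^{n-1}a_ig_i(x)\le1,\qquad\Big|\sum_{j=1}^nx_j\Big|\le1,\qquad\sum_{j=1}^n|x_j|\le2n,
\end{equation}
and such that $|K|\ge e^{-o(n)}\prod_{i=1}^{n-1}a_i^{-1}$. The $o(n)$ term does not depend on the norm.
\end{lemma}

\begin{proof}
The map $g$ is linear on nondecreasing vectors, so $g(K)$ is compact and convex. Let $g^*$ be the unique point of $g(K)$ that maximizes $\prod g_i$, and let $x^*\in K$ be a nondecreasing vector with these gaps. Put $a_i=1/((n-1)g_i^*)$ for $1\le i\le n-1$ and $a_0=a_n=0$. The first-order condition at $g^*$ is the first inequality in~\eqref{eq:gaps}, and it is an equality for $x^*$. Since $g_i(-x)=g_{n-i}(x)$, uniqueness gives $a_i=a_{n-i}$.

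Move $x_i^*$ and $x_{i+1}^*$ towards each other, each by a small amount $\varepsilon$. The new vector is a convex combination of two permutations of $x^*$, so it lies in $K$. The sum $\sum a_jg_j$ has changed by $\varepsilon(a_{i-1}-2a_i+a_{i+1})$, which must be nonpositive. Hence the sequence is concave.

Rescale $K$ so that $\max a_i=1$. Then rescale along $\one=(1,\dots,1)$, fixing $\one^\perp$, so that $\|\one\|=n$. The second step does not change any gaps. Averaging $x\in K$ over all permutations now gives $|\sum x_j|\le1$. Concavity and symmetry give $a_i\ge2\min(i,n-i)/n$, so the median $m=x_{(\lceil n/2\rceil)}$ satisfies
\[
\sum_j|x_j-m|=\sum_i\min(i,n-i)\,g_i(x)\le n/2 .
\]
Thus $n|m|\le n/2+1$ and $\sum|x_j|\le n+1$, which proves~\eqref{eq:gaps}.

It remains to bound the volume. A nondecreasing vector $x$ with mean $\bar x$ satisfies
\[
\sum_{j\le k}(\bar x-x_j)=\sum_iG(i,k)\,g_i(x),\qquad\text{where}\quad G(i,k)=\frac{\min\{i(n-k),\,k(n-i)\}}n .
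\]
By Rado's theorem on majorization~\cite{Rado}, if $x$ has the same mean as $x^*$ and none of these sums exceeds the corresponding sum for $x^*$, then $x$ is a convex combination of permutations of $x^*$, and so $x\in K$.

Choose as many disjoint intervals $I$ of $q=\lfloor\sqrt n\rfloor$ consecutive integers as will fit in $[n^{3/4},n-n^{3/4}]$. They cover all but $o(n)$ indices. On each of them, $G(\cdot,k)$ varies by a factor of at most $\theta=1+n^{-1/4}$. The majorization inequalities therefore hold if $\sum_{i\in I}g_i\le\theta^{-1}\sum_{i\in I}g_i^*$ for each $I$ and $g_i\le g_i^*$ for every uncovered $i$. The condition on $I$ defines a simplex of volume
\[
\frac1{q!}\Big(\theta^{-1}\sum_{i\in I}g_i^*\Big)^q\ \ge\ \frac{\theta^{-q}q^q}{q!}\prod_{i\in I}g_i^*\ =\ e^{q-o(q)}\prod_{i\in I}g_i^* .
\]
So the gap vectors satisfying all these conditions have $(n-1)$-dimensional volume at least $e^{n-o(n)}\prod g_i^*$. For each corresponding $x\in K$ and each $|\tau|\le n^{-2}$, the point $(1-1/n)x+\tau\one$ is in $K$. The linear map taking a nondecreasing vector to its mean and its gaps preserves volume. Summing over the $n!$ orderings of the coordinates, we get
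\[
|K|\ \ge\ n!\,e^{n-o(n)}\prod_ig_i^*\ =\ e^{-o(n)}\prod_ia_i^{-1}. \qedhere
\]
\end{proof}

Suppose now that Theorem~\ref{thm:main} is false. Then there is a sequence of permutation-invariant spaces $X$, with dimensions $n\to\infty$, for which
\begin{equation}\label{eq:false}
\chi(X)\ge(3-o(1))^n .
\end{equation}
Normalize each of them by Lemma~\ref{lem:gaps}, and let $a^{(n)}$ be the piecewise linear function on $[0,1]$ with $a^{(n)}(i/n)=a_i$. These functions are concave and uniformly bounded. Passing to a subsequence, we may assume that they converge locally uniformly on $(0,1)$ to a concave function $a$ with
\[
a(t)=a(1-t)\qquad\text{and}\qquad 2\min(t,1-t)\le a(t)\le1 .
\]
We set $a(0)=a(1)=0$ and $h=-\int_0^1\log a(t)\,dt<\infty$. From now on, $n$ runs through this subsequence. Lemma~\ref{lem:gaps} and Fatou's lemma give
\begin{equation}\label{eq:vol}
|K|\ge e^{(h-o(1))n}.
\end{equation}

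For an integrable random variable $Y$ with distribution function $F$, define
\[
J(Y)=\int_\R a(F(y))\,dy .
\]
We use the same notation for the law of $Y$. If $F$ is the empirical distribution function of the coordinates of $x$, then $\sum a_ig_i(x)=\int a^{(n)}(F(y))\,dy$. Hence, by~\eqref{eq:gaps} and Fatou's lemma, every weak limit of empirical distributions of points of $K$ is integrable and satisfies $J\le1$.

Let $\mu$ be the law with quantile function $t\mapsto\int_{1/2}^tdr/a(r)$. It is symmetric, has a density and has at most exponential tails. Its translates are exactly the absolutely continuous laws with $F'=a(F)$ almost everywhere, and so $J(\mu)=1$. These translates are the unique maximizers of the differential entropy $H$ subject to $J\le1$. Indeed, if $\nu$ has density $f$, distribution function $F$ and $J(\nu)\le1$, then Jensen's inequality gives
\begin{equation}\label{eq:ent}
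H(\nu)-h=\int_{\{f>0\}} f\log\frac{a(F)}f\le\log\int_{\{f>0\}}a(F)\le0,
\end{equation}
with equality only if $f=a(F)$ almost everywhere. As usual, $H=-\infty$ for laws without a density.

Let $\mathcal M$ be the set of probability measures $\pi$ on $\R^2$ with $\int(|x|+|y|)\,d\pi\le4$. It is compact in the L\'evy--Prokhorov metric. Let $\mathcal T\subset\mathcal M$ be the closed subset consisting of products of two translates of $\mu$. For $u,s\in K$, write $L(u,s)=\frac1n\sum_i\delta_{(u_i,s_i)}$, which belongs to $\mathcal M$ by~\eqref{eq:gaps}. Our candidate for a blocking set is
\[
B_\eta=\{(u,s)\in K\times K:\ \operatorname{dist}(L(u,s),\mathcal T)\ge\eta\}.
\]
Since $\mu$ is symmetric, $B_\eta=-B_\eta$.

\begin{lemma}\label{lem:small}
For every $\eta>0$, there is $\gamma>0$ such that $|B_\eta|\le e^{-\gamma n}|K|^2$ for all large $n$.
\end{lemma}

\begin{proof}
We need two standard facts: $H$ is upper semicontinuous on $\mathcal M$ and, for closed $\mathcal F\subset\mathcal M$,
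\begin{equation}\label{eq:sanov}
\limsup_{n\to\infty}\frac1n\log\big|\{(u,s)\in\R^{2n}:L(u,s)\in\mathcal F\}\big|\le\sup_{\mathcal F}H .
\end{equation}
To check them, let $P$ be the product of two Cauchy laws and write its density as $e^{-\phi}$. Then $H(\pi)=\int\phi\,d\pi-\mathrm{KL}(\pi\,\|\,P)$. Relative entropy is lower semicontinuous, and $\int\phi\,d\pi$ is continuous on $\mathcal M$ because $\phi$ grows sublinearly. This gives the first fact. Sanov's theorem~\cite[Theorem 6.2.10]{DZ} says that the empirical measure of $n$ samples from $P$ falls in a given closed set with exponential rate at most $-\inf\mathrm{KL}(\cdot\,\|\,P)$, the infimum being over that set. Applying it to finitely many closed pieces of $\mathcal F$ on which $\int\phi\,d\pi$ is nearly constant gives~\eqref{eq:sanov}.

Let $\mathcal F_0$ be the compact set of all subsequential limits, as $n\to\infty$, of measures $L(u,s)$ with $(u,s)\in B_\eta$. If it is empty, then so is $B_\eta$ for large $n$. Otherwise, consider $\pi\in\mathcal F_0$. Both of its marginals satisfy $J\le1$, and $\pi\notin\mathcal T$. Entropy is subadditive, with equality only for product measures, so~\eqref{eq:ent} gives $H(\pi)<2h$. By upper semicontinuity, there are $\gamma>0$ and a closed neighborhood $\mathcal F$ of $\mathcal F_0$ in $\mathcal M$ on which $H\le2h-2\gamma$. For large $n$, we have $L(B_\eta)\subset\mathcal F$, and the lemma follows from~\eqref{eq:vol} and~\eqref{eq:sanov}.
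\end{proof}

The main point of the proof is the following one-dimensional statement.

\begin{lemma}\label{lem:key}
Suppose that $a$ is not constant on $(0,1)$. Then there are no integrable random variables $U,U',V$ with $J(V)\le1$ such that, for
\[
S=\frac{U'+2V}3\qquad\text{and}\qquad S'=\frac{U+2V}3,
\]
the laws of $(U,S)$ and $(U',S')$ both belong to $\mathcal T$.
\end{lemma}

\begin{proof}
Suppose that such variables exist. The measure $\kappa=-a''$ on $(0,1)$ is nonzero, because $a$ is symmetric and not constant. For $0<t<1$, we have
\[
a(t)=a(0+)+\int\min\{t(1-r),\,r(1-t)\}\,d\kappa(r).
\]
It follows that
\begin{equation}\label{eq:split}
J(Y)=a(0+)R(Y)+\int J_r(Y)\,d\kappa(r),
\end{equation}
where $R(Y)=\operatorname{ess\,sup}Y-\operatorname{ess\,inf}Y$, the first term is omitted if $a(0+)=0$, and
\[
J_r(Y)=\min_{b\in\R}\E\,\psi_r(Y-b),\qquad\psi_r(y)=\max\{ry,\,(r-1)y\}.
\]
The minimum is attained at any $r$-quantile of $Y$. The function $\psi_r$ is positively homogeneous and satisfies $\psi_r(y+y')\le\psi_r(y)+\psi_r(y')$, with equality only if $yy'\ge0$. If $b,b',v$ are $r$-quantiles of $U,U',V$, then
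\begin{equation}\label{eq:sub}
3J_r(S)\le\E\,\psi_r\big((U'-b')+2(V-v)\big)\le J_r(U')+2J_r(V).
\end{equation}
We also have $3R(S)\le R(U')+2R(V)$. Combining these by~\eqref{eq:split} gives
\[
3=3J(S)\le J(U')+2J(V)\le3 .
\]
Hence equality holds in~\eqref{eq:sub} for $\kappa$-almost every $r$. The same is true with $(U,S')$ in place of $(U',S)$. Fix $r\in(0,1)$ for which both equalities hold. Then, almost surely,
\[
(U'-b')(V-v)\ge0\qquad\text{and}\qquad(U-b)(V-v)\ge0 .
\]
Since $U$ and $U'$ have no atoms, up to null sets we have
\[
E:=\{U'>b'\}=\{3S>b'+2v\},\qquad E':=\{U<b\}=\{3S'<b+2v\},
\]
with $V\ge v$ on $E$ and $V\le v$ on $E'$. These events have probabilities $1-r$ and $r$.

The event $E$ is determined by $S$, while $E'$ is determined by $U$, which is independent of $S$. So $E\cap E'$ has positive probability, and the law of $S$ given $E\cap E'$ is its law given $E$. Likewise, $E$ is determined by $U'$ and $E'$ by the independent variable $S'$, so the law of $U'$ given $E\cap E'$ is its law given $E$. Each of these two conditional laws is a translate of the law obtained by conditioning $\mu$ on its upper tail of mass $1-r$. They therefore have the same variance, which is finite and positive. But on $E\cap E'$ we have $V=v$, and so $U'=3S-2v$. One variance is then nine times the other, a contradiction.
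\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We derive a contradiction to~\eqref{eq:false}. Suppose first that $a$ is not constant on $(0,1)$. We claim that there is $\eta>0$ such that $B_\eta$ is blocking for all large $n$. If not, then along a further subsequence there are $u,u',w\in K$ for which, with $s,s'$ as in~\eqref{eq:s}, the distances from $L(u,s)$ and $L(u',s')$ to $\mathcal T$ tend to zero. By~\eqref{eq:gaps}, the empirical measures of the triples $(u_i,u_i',w_i)$ are tight. A subsequential limit is the law of a triple $(U,U',V)$ of the kind excluded by Lemma~\ref{lem:key}. This proves the claim. Lemmas~\ref{lem:block} and~\ref{lem:small} now give $\chi(X)\le(3e^{-\gamma}+o(1))^n$, contradicting~\eqref{eq:false}.

Suppose instead that $a=1$ on $(0,1)$. Then $h=0$, so $|K|\ge e^{-o(n)}$ by~\eqref{eq:vol}. Let $\Gamma=\frac52\Z^n$. We show that $4K$ contains only $e^{o(n)}$ points of $\Gamma$.

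Fix a small $\varepsilon>0$ and put $k=\lceil\varepsilon n\rceil$. For large $n$, we have $a_i\ge9/10$ for $k\le i\le n-k$. By concavity, $a_i=a_{n-i}\ge9i/(10k)$ for $i<k$. Let $z\in\Gamma\cap4K$. Since $\sum a_ig_i(z)\le4$,
\[
z_{(n-k+1)}-z_{(k)}\le40/9<5 .
\]
Let $z'$ be obtained by moving each coordinate of $z$ to the nearest point of $[z_{(k)},z_{(n-k+1)}]$. Then
\[
\sum_j|z_j-z_j'|=\sum_{i<k}i\,g_i(z)+\sum_{i>n-k}(n-i)\,g_i(z)\le\frac{10k}9\cdot4\le5k .
\]
The coordinates of $z'$ lie among two consecutive multiples of $5/2$, so they are all nonnegative or all nonpositive. Hence, by~\eqref{eq:gaps}, $\sum|z_j'|=|\sum z_j'|\le4+5k$. It follows that the integer vector $2z/5$ has $\ell_1$-norm at most $m=4k+2$. There are at most $2^m\binom{n+m}m$ such vectors. As $\varepsilon$ was arbitrary, $\Gamma\cap4K$ has $e^{o(n)}$ points.

Finally, apply Lemma~\ref{lem:delete} with this lattice, $C=(1-1/n)K$ and $D=C\times4K$. We may take $W=(5/2)^ne^{o(n)}$, so $\chi(X)\le(5/2+o(1))^n$. This again contradicts~\eqref{eq:false}.
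\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:block} holds for every norm, and small blocking sets can come from curvature as well as from symmetry. The moduli of convexity and smoothness of $X$ are
\[
\delta_X(t)=\inf\Big\{1-\frac{\|x+y\|}2:\ x,y\in K,\ \|x-y\|\ge t\Big\},
\]
\[
\rho_X(t)=\sup\Big\{\frac{\|x+ty\|+\|x-ty\|}2-1:\ x,y\in K\Big\}.
\]

\begin{theorem}\label{thm:curved}
Let $X$ be any $n$-dimensional normed space. Then
\[
\chi(X)=O(n\log n)\cdot\big(3-2\delta_X(1/2)\big)^n .
\]
Moreover, if $\rho_X(t)\le t/12$ for some $t\in(0,1]$, then $\chi(X)=O(n\log n)\cdot(3-t/11)^n$.
\end{theorem}

\begin{proof}
We use the notation of~\eqref{eq:s}. For the first bound, let $\delta=\delta_X(1/2)$, which is at most $1/4$. Let $B$ be the set of $(u,s)\in K\times K$ with $\|s\|\le1-2\delta/3$ or $\|s-u\|\le2/3$. Then $|B|\le2(1-2\delta/3)^n|K|^2$. If $\|u'-w\|\ge1/2$, then $s=\frac23\cdot\frac{u'+w}2+\frac13w$ has norm at most $1-2\delta/3$, so $(u,s)\in B$. In the same way, $\|u-w\|\ge1/2$ implies that $(u',s')\in B$. If neither holds, then $s-u=(w-u)+\frac13(u'-w)$ has norm at most $2/3$. Thus $B$ is blocking, and Lemma~\ref{lem:block} applies.

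For the second bound, put $\varepsilon=t/30$. Let $B$ be the set of $(u,s)\in K\times K$ with $\|s\|\le1-\varepsilon$ or $\|(1+\varepsilon)u-ts\|\le1$. For fixed $s$, the latter condition confines $u$ to a translate of $K/(1+\varepsilon)$, so $|B|\le2(1+\varepsilon)^{-n}|K|^2$. Suppose that neither $(u,s)$ nor $(u',s')$ is in $B$. Take a functional $f$ of norm one with $f(s')>1-\varepsilon$. Then $f(u)>1-3\varepsilon$ and $2f(w)>2-3\varepsilon$, whence $f(s)>1/3-\varepsilon$. Therefore
\[
\|u+ts\|>1+t/3-4\varepsilon\qquad\text{and}\qquad\|u-ts\|\ge\|(1+\varepsilon)u-ts\|-\varepsilon>1-\varepsilon .
\]
This gives $\rho_X(t)>t/6-5\varepsilon/2=t/12$, which is impossible. So $B$ is blocking, and it remains to note that $3/(1+\varepsilon)\le3-t/11$.
\end{proof}

For each fixed $1<p<\infty$, this gives a base below $3$ for all finite-dimensional subspaces and quotients of $L_p$ and of the Schatten class $S_p$. All the colorings constructed in this paper have Borel color classes, so the bounds apply to the measurable chromatic number as well.

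We have not been able to answer Question~\ref{q:main} for all norms. Lemma~\ref{lem:block} alone cannot do so, because it gains nothing exponential for the cube $K=[-1,1]^n$. There, for each $z\in4K$, the set $K\cap(z-3K)$ is a box whose center $m$ satisfies $z-2m\in2K$. Reflecting $u$ in $m$ while keeping $z=u+3s$ fixed is a volume-preserving involution $(u,s)\mapsto(u',s')$ of $K\times K$ that exchanges the two sides of a conflict. Every blocking set therefore has at least half the total volume. To extend Theorem~\ref{thm:main} to arbitrary norms by this method, one would need to show that a body with no exponentially small blocking set is close enough to a parallelepiped for a lattice of centers to help.

It would also be interesting to find the best base in Theorem~\ref{thm:main}. The maximum norm shows that it is at least $2$. We do not know whether the Euclidean base $3\sqrt3/2$ can be reached for every $\ell_p^n$, or even for $\ell_1^n$.

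\end{document}
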